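\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\SSSP}{\textsf{SSSP}}
\newcommand{\dq}{\textsf{dist-query}}
\newcommand{\pq}{\textsf{path-query}}

\title{Decremental Single-Source Shortest Paths\\ with No Dependence on the Aspect Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of maintaining $(1+\eps)$-approximate shortest paths from a fixed source in an undirected graph that undergoes deletions chosen by an adaptive adversary. For vertex deletions, Chuzhoy and Khanna gave a randomized algorithm with total update time roughly $n^{2+o(1)}\log L/\eps^2$ and query time $\tilde O(n\log L)$, where $L$ is the ratio of the largest to the smallest edge length. Later algorithms are deterministic and run in almost-linear time when $L$ is polynomial. Their bounds still grow with $L$, and for unrestricted lengths they are no better than recomputation from scratch.

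We remove the dependence on $L$. Our main result is a deterministic algorithm that maintains an explicit $(1+\eps)$-approximate shortest-path tree under vertex deletions, for arbitrary positive lengths, in total time $O(n^2\log^6n/\eps)$. For constant $\eps$ this is optimal up to the logarithmic factor at every density: such a tree may have to change $\Omega(n^2)$ parent pointers even in a graph with $O(n)$ edges.

We also give a deterministic reduction, with polylogarithmic overhead, from the edge-decremental problem with arbitrary lengths to a single instance with polynomially bounded integral lengths. For $\eps\geq1/\poly\log n$, it yields a deterministic algorithm with total update time $m^{1+o(1)}$, independent of $L$, that reports a path $P$ in time $|P|\cdot n^{o(1)}$. The reduction rests on a graph of near-linear size that simulates any online sequence of vertex splits by edge deletions alone.
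\end{abstract}

\section{Introduction}

In the decremental Single-Source Shortest Paths (\SSSP) problem, the input is a simple undirected graph $G$ with $n$ vertices, $m$ edges and lengths $\ell(e)>0$, together with a source $s$ and a parameter $0<\eps<1$. An adversary deletes vertices of $G$ (the \emph{vertex-decremental} version) or, more generally, edges of $G$ (the \emph{edge-decremental} version). Between deletions, it may ask two kinds of queries about a vertex $v$. A \dq{} asks for a value between $\dist(s,v)$ and $(1+\eps)\dist(s,v)$. A \pq{} asks for an $s$-$v$ path of length at most $(1+\eps)\dist(s,v)$. The adversary is \emph{adaptive} if its choices may depend on earlier answers, and \emph{oblivious} otherwise. The \emph{aspect ratio} $L$ is the ratio of the largest to the smallest edge length.

The study of the problem goes back to Even and Shiloach~\cite{ES}, who maintained exact distances in unweighted graphs in total time $O(mn)$. For constant $\eps$, Henzinger, Krinninger and Nanongkai~\cite{HKN} achieved total time $m^{1+o(1)}\log L$ against an oblivious adversary. Bernstein and Chechik~\cite{BC} and Bernstein~\cite{Ber} obtained deterministic algorithms with total time $\tilde O(n^2\log L/\eps^2)$, that report distances but not paths. Chuzhoy and Khanna~\cite{CK} showed how to report paths against an adaptive adversary in the vertex-decremental setting. Their main theorem gives a Las Vegas algorithm with expected total time $O(n^{2+o(1)}\log^3(1/\eps)\log L/\eps^2)$ and expected query time $\tilde O(n\log L\log(1/\eps))$.

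That theorem has since been strengthened several times. Chuzhoy and Saranurak~\cite{CS} made it deterministic and extended it to edge deletions, and Bernstein et al.~\cite{BBP} obtained a randomized $\tilde O(n^2\log L)$ bound for constant $\eps$. Bernstein, Probst Gutenberg and Saranurak~\cite{BPS} gave a deterministic path-reporting algorithm with total time $m^{1+o(1)}\poly\log L$, for $\eps>1/\poly\log n$. Most recently, Cui, Li, Miao and Wang~\cite{CLMW} maintained distance estimates deterministically, even in directed graphs, in total time $m^{1+o(1)}\log L/\eps$.

All these bounds pay for every distance scale. When lengths are floating-point numbers, there may be as many scales as edges, and then the bounds are no better than running Dijkstra's algorithm after each deletion. To our knowledge, the resulting bounds of $\tilde O(mn)$ for vertex deletions and $\tilde O(m^2)$ for edge deletions were the best known that do not depend on $L$. Our main result is the following.

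\begin{theorem}\label{thm:main}
There is a deterministic algorithm that receives a parameter $0<\eps<1$, a simple undirected $n$-vertex graph $G$ with arbitrary positive edge lengths, and a source $s$. As $G$ undergoes vertex deletions, it explicitly maintains a tree $T\subseteq G$, rooted at $s$ and spanning the connected component of $s$, together with values $\tilde d(v)$, such that every $v\in V(T)$ satisfies
\[\dist_T(s,v)\leq \tilde d(v)\leq (1+\eps)\dist_G(s,v).\]
The total running time is $O(n^2\log^6n/\eps)$. In particular, a \dq{} takes time $O(1)$, and a \pq{} returns a simple path $P$ in time $O(|P|)$, both in the worst case.
\end{theorem}

Compared with the main theorem of~\cite{CK}, the factor $\log L$ and the randomization disappear, the factor $n^{o(1)}$ becomes polylogarithmic, the dependence on $1/\eps$ becomes linear, and the query time becomes optimal. The only nontrivial data structure that the algorithm uses is a dynamic minimum spanning forest.

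Section~\ref{sec:lower} shows that the theorem is hard to improve. Any algorithm that maintains $T$ or $\tilde d$ explicitly needs time $\Omega(n^2)$, even if $m=O(n)$. Under the combinatorial Boolean matrix multiplication conjecture, the factor $1/\eps$ is needed by combinatorial algorithms. Finally, the same theorem for directed graphs would give an $\tilde O(n^2)$-time algorithm for Boolean matrix multiplication.

The $\Omega(n^2)$ bound does not apply if we only need to answer queries. In this setting we show that the aspect ratio never costs more than a polylogarithmic factor, even under edge deletions.

\begin{theorem}\label{thm:reduction}
There is a deterministic algorithm that receives a connected simple undirected graph $G$ with arbitrary positive edge lengths, a source $s$, and a parameter $1/n^2\leq\eps<1$. It constructs an undirected graph $X$ with a source $s^*$, with $O(m\log^4n)$ vertices and edges, and with integral lengths in $[1,\poly(n)]$. It translates, online, every edge deletion in $G$ into edge deletions in $X$. The total time for the construction and the translation is $O(m\log^5n)$. Given access to $(1+\eps')$-approximate queries in $X$, for a suitable $\eps'=\Theta(\eps/\log n)$, it answers $(1+\eps)$-approximate queries in $G$ as follows:
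\begin{itemize}
\item a \dq{} uses one \dq{} in $X$ and $O(\log n)$ additional time;
\item a \pq{} returns a simple path $P$. It uses $O(\log n)$ calls to \dq{} in $X$, one \pq{} in $X$ whose answer has $O(|P|\log^3n)$ edges, and $O(|P|\log^3n)$ additional time. The answer in $X$ need not be a simple path.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:sparse}
For edge-decremental \SSSP{} in undirected graphs with arbitrary positive lengths, there are deterministic algorithms with the following guarantees:
\begin{enumerate}
\item for $\eps\geq1/\poly\log n$: total update time $m^{1+o(1)}$, time $O(\log n)$ per \dq{}, and time $|P|\cdot n^{o(1)}$ for a \pq{} that returns a path $P$;
\item for every $0<\eps<1$: total update time $m^{1+o(1)}/\eps$ and time $O(\log n)$ per \dq{}.
\end{enumerate}
\end{corollary}

We do not obtain the ideal deterministic bound of $\tilde O(m/\eps)$ for sparse graphs. The factor $m^{o(1)}$ in the corollary comes entirely from~\cite{BPS,CLMW}, and by Theorem~\ref{thm:reduction} it would suffice to remove it for polynomially bounded lengths.

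\paragraph{Other related work.}
In static undirected graphs, it is standard to remove $L$ by contracting, at each scale, the edges that are much too short to matter; see Klein and Sairam~\cite{KS}. Theorem~\ref{thm:reduction} starts from this idea, and our contribution there is to undo contractions using only deletions. For this we use the counting networks of Aspnes, Herlihy and Shavit~\cite{AHS}. Bringmann, K\"unnemann and W\k{e}grzycki~\cite{BKW} studied the removal of $\log L$ from static approximate all-pairs shortest paths, and also found undirected graphs to be easier than directed ones. Theorem~\ref{thm:main} builds on two ideas from~\cite{BC,Ber}: distances may be underestimated in dense regions, because a shortest path meets few such regions; and an edge only needs to be inspected when a suitably rounded label changes.

\paragraph{Organization.}
Section~\ref{sec:overview} describes the ideas informally, and Section~\ref{sec:prelims} lists the tools that we use. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. Theorem~\ref{thm:reduction} and Corollary~\ref{cor:sparse} are proved in Section~\ref{sec:reduction}, with one construction postponed to Section~\ref{sec:splitter}. The lower bounds appear in Section~\ref{sec:lower}.

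\section{Overview of the Proofs}\label{sec:overview}

We ignore logarithmic factors in this section.

\paragraph{A first attempt.}
At distance scale $D$, one can discard the edges that are much longer than $D$ and contract those that are shorter than $D/\poly(n)$. Every edge then appears in few scales, and it is tempting to run a known algorithm on each scale. There are two obstacles. First, a deletion may split a contracted vertex, which is not an operation that decremental algorithms support. Second, there may be about $m/n$ scales that each contain $\Omega(n)$ vertices at some point, so we cannot afford time $n^2$ per scale.

\paragraph{Precision according to rank.}
For Theorem~\ref{thm:main} we do not separate the scales at all. Sort the edges at every vertex by length. If $e$ is the $k$th edge at one of its endpoints, then $k$ vertices lie within distance $\ell(e)$ of that endpoint. A shortest path contains about $n/k$ such edges of a given length, so each of them may introduce an error of $\eps k/n$ times the length of the whole path. We therefore compute path lengths in floating-point arithmetic, rounding down to relative precision $\eps k/n$ whenever such an edge is added. Deletions only decrease ranks, so the resulting \emph{rounded distances} only increase.

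\paragraph{Running time analysis.}
An edge of rank $k$ can produce about $n/(\eps k)$ different rounded sums before it becomes too short to affect the sum. We inspect it once for each of these values. Edges that are too short only matter for connectivity, and one minimum spanning forest represents them at all scales. When a vertex is deleted, its edges have ranks $1,2,3,\ldots$ at that vertex, so the work ever spent on them is about $\sum_k n/(\eps k)=\tilde O(n/\eps)$. This harmonic sum is the only place where we use the restriction to vertex deletions.

\paragraph{Recovering the paths.}
A path that attains the rounded distance may be long, since it may wander inside a dense region at no cost. This is the difficulty that the core decomposition of~\cite{CK} addresses. We do not maintain any decomposition. After each deletion, and for each $k$, we compute from scratch at most $n/k$ \emph{hubs}, together with a short path from every vertex of degree at least $k$ to a hub. This takes time $\tilde O(n)$, however dense the graph is. Shortcutting through the hubs repairs all paths at once.

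\paragraph{Edge deletions.}
For Theorem~\ref{thm:reduction} we return to the first attempt, where only the first obstacle now matters. In place of contracting the short edges, we attach a graph of near-linear size, called a \emph{splitter}, whose connected components can follow any online refinement of a partition. Every class of the partition owns a part of the splitter, indexed by an interval. When a class splits, a counting network routes its smaller part, along disjoint paths, into a subinterval of its own.

\section{Preliminaries}\label{sec:prelims}

Logarithms are to base $2$, and $\tilde O$ hides factors polylogarithmic in $n$. For a walk $P$, we denote its length by $\ell(P)$ and its number of edges by $|P|$. The source is never deleted.

\paragraph{Model of Computation.}
We work on a word RAM with words of $\Omega(\log(n/\eps))$ bits. Lengths are floating-point numbers whose mantissa and exponent each fit in a word. This is the only restriction on them; already with logarithmic words, $L$ may be exponential in $n$. Comparisons take constant time, and so do arithmetic operations whose result is rounded, up or down, to $O(\log(n/\eps))$ significant bits.

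Let $\eta\leq1$ be a power of $2$. For $2^j\leq z<2^{j+1}$, where $j\in\mathbb Z$, let $R_\eta(z)$ be the largest multiple of $\eta2^j$ that does not exceed $z$. Then
\begin{equation}\label{eq:round}
R_\eta(z)\leq z\leq(1+\eta)R_\eta(z).
\end{equation}
Moreover, $R_\eta$ is non-decreasing, and $R_{\eta/2}(z)\geq R_\eta(z)$.

\paragraph{Minimum Spanning Forests.}
If $F$ is a minimum spanning forest, then the $u$-$v$ path in $F$ minimizes the largest edge weight among all $u$-$v$ paths. We call this the \emph{minimax property}. Holm, de Lichtenberg and Thorup~\cite{HLT} maintain $F$ deterministically under edge insertions and deletions, starting from the empty graph, in amortized time $O(\log^4n)$ per update. Parallel edges are handled by keeping only the lightest copy in the data structure. Using dynamic trees~\cite{ST}, we can in time $O(\log n)$ test whether $u$ and $v$ are connected in $F$, find the heaviest edge on their path, and find the first edge on it whose weight is at least a given value. We can also list the path in time $O(\log n)$ per edge.

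\paragraph{Counting Networks.}
A \emph{balancer} has two input wires and two output wires, and sends the tokens that reach it to its two outputs alternately. For every power of two $w\geq2$, the bitonic counting network of~\cite{AHS} is an explicit acyclic network of $O(w\log^2w)$ balancers, of depth $O(\log^2w)$, whose inputs and outputs are numbered $0,\ldots,w-1$. After $r$ tokens have passed through it, entering on any inputs, exactly $\lceil(r-i)/w\rceil$ of them have left on output $i$.

Let $N_w$ be the undirected graph that has a vertex for every wire and, for every balancer, the four edges joining its input wires to its output wires.

\begin{observation}\label{obs:count}
Suppose that distinct inputs of $N_w$ are presented one at a time. Then we can connect them, online, to outputs $0,1,2,\ldots$ in this order, by vertex-disjoint paths. Each path has $O(\log^2w)$ edges, is found in time $O(\log^2w)$, and contains no other input or output.
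\end{observation}
\begin{proof}
Send a token from each presented input and use its trajectory. The order of the outputs follows from the property above. If both input wires of a balancer carry at most one token, then so do both its output wires. By induction on the depth, no wire carries two tokens.
\end{proof}

\section{Vertex-Decremental Single-Source Shortest Paths}\label{sec:main}

In this section we prove Theorem~\ref{thm:main} in a slightly more general form. An \emph{update} deletes an arbitrary set of edges that share an endpoint. We show that $q$ updates can be processed in total time $O(n(n+q)\log^6n/\eps)$. A vertex deletion is an update that leaves the vertex isolated, so the theorem is the case $q\leq n$.

If $\eps<1/n$, we can afford to run Dijkstra's algorithm after every update, so we assume that $\eps\geq1/n$. By adding isolated vertices, we also assume that $n\geq4$ is a power of $2$.

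\paragraph{Parameters.}
Let $\lambda=\log n$ and $\mu=2\lambda+1$. Let $\delta\leq 1$ be the largest power of $2$ for which
\[12\lambda\mu\nu\delta\leq\eps/3,\qquad\text{where }\nu=\log(n/\delta)+1.\]
Then $\nu=O(\log n)$ and $\delta=\Theta(\eps/\log^3n)$.

\subsection{Ranks and Rounded Distances}

We sort the edges by length once, breaking ties arbitrarily. The \emph{rank} of an edge at its endpoint $v$ is its position, starting from $1$, among the edges currently incident to $v$. If $v$ has degree at least $k$, then $N_k(v)$ denotes the set of the other endpoints of its first $k$ edges, and $r_k(v)$ denotes the length of its $k$th edge. Since $G$ is simple, $|N_k(v)|=k$.

Let $k(e)$ be the largest power of $2$ that does not exceed the larger of the two ranks of $e$. It is one of the $\lambda$ values $1,2,\ldots,n/2$, and it never increases. We only evaluate $k(e)$ between updates. Define the \emph{precision} $\eta_e$, the \emph{threshold} $\theta_e$, and a function $f_e$ on $[0,\infty)$ by
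\[\eta_e=\frac{\delta k(e)}{n},\qquad\theta_e=\frac{\ell(e)}{\eta_e},\qquad
f_e(x)=\max\Big\{x,\ \min\big\{\theta_e,R_{\eta_e}(x+\ell(e))\big\}\Big\}.\]
We use $f_e(x)$ as a substitute for $x+\ell(e)$.

\begin{observation}\label{obs:f}
For every edge $e$:
\begin{enumerate}
\item[(a)] $x\leq f_e(x)\leq x+\ell(e)\leq(1+\eta_e)f_e(x)$;
\item[(b)] $f_e(x)$ is non-decreasing in $x$, and it does not decrease when $k(e)$ decreases;
\item[(c)] if $x\geq\theta_e$ then $f_e(x)=x$, and if $x<\theta_e$ then $x<f_e(x)\leq\theta_e$;
\item[(d)] for a fixed value of $k(e)$, the function $f_e$ takes $O(\log n/\eta_e)$ values on $[0,\theta_e)$.
\end{enumerate}
\end{observation}
\begin{proof}
The first two inequalities in (a) are clear. If the minimum in the definition is attained by $R_{\eta_e}(x+\ell(e))$, the third follows from~\eqref{eq:round}. Otherwise $\ell(e)=\eta_e\theta_e\leq\eta_ef_e(x)$, and we add $x\leq f_e(x)$. Part (b) follows from the monotonicity properties of $R_\eta$, since $\theta_e$ grows when $\eta_e$ decreases.

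The first half of (c) is clear. If $x<\theta_e$, then $x+\ell(e)>(1+\eta_e)x$, so $R_{\eta_e}(x+\ell(e))>x$ by~\eqref{eq:round}. Hence $f_e(x)=\min\{\theta_e,R_{\eta_e}(x+\ell(e))\}$, which proves (c). This value is either $\theta_e$ or a value of $R_{\eta_e}$ in $[\ell(e)/2,\ell(e)/\eta_e]$. That range meets $O(\log n)$ intervals $[2^j,2^{j+1})$, and each of them contains $1/\eta_e$ values of $R_{\eta_e}$. This proves (d).
\end{proof}

\begin{definition}
The \emph{value} of a walk that starts at $s$ and traverses edges $e_1,\ldots,e_h$ is $f_{e_h}(\cdots f_{e_1}(0)\cdots)$. The \emph{rounded distance} $y(v)$ is the smallest value of an $s$-$v$ walk, or $\infty$ if there is none. A \emph{tight tree} is a tree rooted at $s$ that spans the component of $s$, such that $y(v)=f_e(y(u))$ whenever $e$ joins $v$ to its parent $u$.
\end{definition}

By parts (a) and (b), removing a cycle from a walk does not increase its value, so the minimum exists. Also, $y(s)=0$, and $y(v)\leq f_e(y(u))\leq y(u)+\ell(e)$ for every edge $e=(u,v)$. Therefore, all vertices $u,v$ in the component of $s$ satisfy
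\begin{equation}\label{eq:lip}
|y(u)-y(v)|\leq\dist_G(u,v),\qquad\text{and in particular}\qquad y(v)\leq\dist_G(s,v).
\end{equation}
By part (b), the values $y(v)$ never decrease as $G$ is updated.

The algorithm has two components, which are summarized in the next two theorems.

\begin{theorem}\label{thm:labels}
There is a deterministic algorithm that computes the values $y(v)$ and a tight tree, initially and after each of $q$ updates, in total time $O(n(n+q)\log^3n/\delta)$. It also maintains the sorted adjacency lists and, for every vertex $v$ and every power of two $k\leq\deg(v)$, a pointer to the $k$th edge of $v$.
\end{theorem}

\begin{theorem}\label{thm:hubs}
Given these lists and pointers, and a power of two $k<n$, we can deterministically compute, in time $O(n\log n)$, a set $Z_k$ of at most $n/k$ vertices and a subgraph $B_k\subseteq G$ with at most $2n$ edges, such that every vertex $v$ of degree at least $k$ satisfies $\dist_{B_k}(v,Z_k)\leq2\lambda\, r_k(v)$.
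\end{theorem}

We call the vertices of $Z_k$ \emph{hubs}. We first derive Theorem~\ref{thm:main} from these two theorems, and then prove them.

\subsection{Completing the Proof of Theorem~\ref{thm:main}}

Initially and after every update, we let $H$ be the union of the tight tree and the graphs $B_1,B_2,B_4,\ldots,B_{n/2}$. This is a subgraph of $G$ with $O(n\log n)$ edges.

\begin{lemma}\label{lem:stretch}
Every vertex $t$ in the component of $s$ satisfies $\dist_H(s,t)\leq(1+\eps/3)\,y(t)$.
\end{lemma}
\begin{proof}
Assume that $t\neq s$. Let $Y=y(t)$ and $\tau_k=\delta kY/n$. Let $P=(v_0,\ldots,v_h)$ be the $s$-$t$ path in the tight tree, and write $e_i=(v_{i-1},v_i)$. The values $y(v_i)$ are non-decreasing, so the \emph{gains} $g_i=y(v_i)-y(v_{i-1})$ are non-negative and sum to $Y$. By Observation~\ref{obs:f}(a),
\begin{equation}\label{eq:gain}
\ell(e_i)\leq g_i+\eta_{e_i}y(v_i)\leq g_i+\tau_{k(e_i)}.
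\end{equation}

An edge $e$ of $P$ with $k(e)=k$ has an endpoint $v$ at which its rank is at least $k$, and then $r_k(v)\leq\ell(e)$. By Theorem~\ref{thm:hubs}, there is a hub $z\in Z_k$ within distance $\mu\ell(e)$, in $H$, of both endpoints of $e$. We \emph{assign} $e$ to the pair $(k,z)$. We say that $e$ is \emph{long} if $\ell(e)\geq2\tau_k$, and \emph{short} otherwise. Note that
\begin{equation}\label{eq:pairs}
\sum_k|Z_k|\,\tau_k\leq\lambda\delta Y.
\end{equation}

We first show that at most $8\mu\nu$ long edges are assigned to any pair $(k,z)$. By~\eqref{eq:gain}, a long edge $e_i$ has $g_i\geq\ell(e_i)/2$. Its length therefore lies in $[2\delta Y/n,2Y]$, which can be covered by $\nu$ ranges of the form $[a,2a)$. Consider the long edges $e_i$ assigned to $(k,z)$ whose lengths lie in one such range. The intervals $[y(v_{i-1}),y(v_i)]$ have disjoint interiors and length at least $a/2$. By~\eqref{eq:lip}, they are all contained in $[y(z)-2\mu a,\,y(z)+2\mu a]$. So there are at most $8\mu$ of them. From~\eqref{eq:gain} and~\eqref{eq:pairs}, the total length of all long edges is at most $Y+8\lambda\mu\nu\delta Y$.

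Next, we bypass the short edges. Follow $P$ from $s$. On reaching a short edge $e_i$, assigned to $(k,z)$, let $e_j$ be the last short edge of $P$ that is assigned to the same pair (possibly $j=i$). Travel in $H$ from $v_{i-1}$ to $z$ and from $z$ to $v_j$, and resume following $P$ at $v_j$. This detour has length at most $\mu\ell(e_i)+\mu\ell(e_j)\leq4\mu\tau_k$. Each pair is used for at most one detour, so by~\eqref{eq:pairs} the detours have total length at most $4\lambda\mu\delta Y$.

The resulting $s$-$t$ walk in $H$ consists of the detours and of some of the long edges. Its length is at most $(1+12\lambda\mu\nu\delta)Y\leq(1+\eps/3)Y$.
\end{proof}

We run Dijkstra's algorithm in $H$ from $s$, rounding every sum up, with relative error at most $\eps/(10n)$. Let $T$ be the resulting tree and $\tilde d$ the resulting labels. Then
\[\dist_T(s,v)\leq\tilde d(v)\leq\Big(1+\frac{\eps}{10n}\Big)^n\dist_H(s,v)\leq(1+\eps/3)^2y(v)\leq(1+\eps)\dist_G(s,v),\]
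by Lemma~\ref{lem:stretch} and~\eqref{eq:lip}. Building $H$ and running Dijkstra's algorithm takes time $O(n\log^2n)$ per update. The total time is dominated by that of Theorem~\ref{thm:labels}, which is $O(n(n+q)\log^6n/\eps)$.

\subsection{Maintaining the Rounded Distances -- Proof of Theorem~\ref{thm:labels}}

Let $h_e(x)=f_e(x)$ for $x<\theta_e$, and $h_e(x)=\infty$ for $x\geq\theta_e$. By Observation~\ref{obs:f}, the function $h_e$ is non-decreasing, and $h_e(x)>x$ for all finite $x$.

\paragraph{Data Structures.}
We keep the sorted adjacency lists as doubly linked lists, with the required pointers. When an edge is removed from a list, every pointer at or after it advances by one position. Only the edges that these pointers leave can change their value $k(e)$. Hence the lists, the pointers and the values $k(e)$ can be maintained in time $O(\log n)$ per deleted edge.

We maintain a minimum spanning forest $F$ of $G$ with respect to the weights $\theta_e$. When $k(e)$ changes, we delete $e$ from this data structure and reinsert it with its new weight.

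For every edge $e=(u,v)$ we store two \emph{keys}, $\kappa(u,v)$ and $\kappa(v,u)$. Each vertex $v$ stores the keys $\kappa(\cdot,v)$ of its current edges in a heap. We maintain the following invariant:
\begin{enumerate}
\item[(I1)] $\kappa(u,v)\leq h_e(y(u))$ for every edge $e=(u,v)$, in both directions.
\end{enumerate}
Both keys of $e$ are set to $0$ at the beginning, and again whenever $k(e)$ changes. Since the values $y(u)$ never decrease, an update does not violate (I1).

\paragraph{Computing the Rounded Distances.}
After the data structures are updated, we grow a set $S$ of \emph{settled} vertices, whose current values $y$ are known. We start with $S=\{s\}$ and $y(s)=0$, and repeat the following steps.

\begin{enumerate}
\item Among the keys $\kappa(u,v)$ with $v\notin S$, take the smallest. Let $z$ be its value and $e=(u,v)$ its edge. If there is no such key, or $z=\infty$, stop.
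\item Let $x=y(u)$ if $u\in S$, and $x=z$ otherwise. If $h_e(x)>z$, set $\kappa(u,v)=h_e(x)$ and return to Step 1.
\item Otherwise, settle $v$ with value $z$ and parent $u$. Then, as long as some vertex $a$ settled in this step has an edge $e'=(a,b)\in F$ with $b\notin S$ and $\theta_{e'}\leq z$, settle $b$ with value $z$ and parent $a$.
\end{enumerate}

Since $h_e(z)>z$, Step 3 is only reached when $u\in S$. We show by induction that, whenever Step 1 begins, (I1) and the following two invariants hold:
\begin{enumerate}
\item[(I2)] every $v\in S$ was settled with value $y(v)$, and if $v\neq s$, then the edge $e$ to its parent $u$ satisfies $y(v)=f_e(y(u))$;
\item[(I3)] every edge $e'=(a,b)\in F$ with $a\in S$ and $b\notin S$ satisfies $y(a)<\theta_{e'}$.
\end{enumerate}
Both hold when $S=\{s\}$.

\begin{claim}\label{claim:lower}
If (I1)--(I3) hold in Step 1, then $y(w)\geq z$ for every $w\notin S$, where $z=\infty$ if no key exists.
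\end{claim}
\begin{proof}
Assume that $y(w)$ is finite. Take an $s$-$w$ walk of value $y(w)$, and let $e_1=(a,b)$ be its first edge with $b\notin S$. By Observation~\ref{obs:f}(a) and (b), $y(w)\geq f_{e_1}(y(a))\geq y(a)$.

If $y(a)<\theta_{e_1}$, then $z\leq\kappa(a,b)\leq h_{e_1}(y(a))=f_{e_1}(y(a))\leq y(w)$.

Otherwise, by the minimax property, $F$ contains an $a$-$b$ path whose thresholds are all at most $\theta_{e_1}\leq y(a)$. This path has an edge $e_2=(a',b')$ with $a'\in S$ and $b'\notin S$. By (I3), $y(a')<\theta_{e_2}$. Using Observation~\ref{obs:f}(c), we get $z\leq\kappa(a',b')\leq h_{e_2}(y(a'))\leq\theta_{e_2}\leq y(a)\leq y(w)$.
\end{proof}

The claim shows that $x\leq y(u)$ in Step 2, so this step preserves (I1). In Step 3 the value $h_e(y(u))$ is finite, and
\[z\leq y(v)\leq f_e(y(u))=h_e(y(u))\leq z,\]
so equality holds throughout. Every further vertex $b$ settled in this step satisfies $z\leq y(b)\leq f_{e'}(z)=z$. Thus (I2) is preserved, and the loop in Step 3 restores (I3). When the procedure stops, the claim shows that $y(w)=\infty$ for all $w\notin S$. So the parent edges form a tight tree.

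\paragraph{Running Time.}
Each value $k(e)$ changes fewer than $\lambda$ times. The sorted lists, the forest $F$ and the resetting of keys therefore take total time $O(m\log^5n)$. To implement Step 1, we keep a second heap that holds the smallest key of every unsettled vertex. A vertex scans its edges in $F$ once, when it is settled. Hence one execution of the procedure takes time $O(n\log n)$, plus $O(\log n)$ for every increase of a key.

Let $k^*(e)$ be the last value of $k(e)$: its value just before the update that deletes $e$, or at the end if $e$ survives.

\begin{claim}\label{claim:harmonic}
$\sum_e1/k^*(e)=O((n+q)\log n)$.
\end{claim}
\begin{proof}
The edges deleted by one update share an endpoint, and just before the update they have distinct ranks there. An edge of rank $i$ has $k(e)>i/2$. So these edges contribute at most $\sum_{i\leq n}2/i=O(\log n)$. The surviving edges can be partitioned into $n$ groups that each share an endpoint, and the same bound applies to every group.
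\end{proof}

While $k(e)$ is fixed, each key of $e$ strictly increases through values of $h_e$. By Observation~\ref{obs:f}(d), it does so $O(n\log n/(\delta k(e)))$ times. The sum over the successive values of $k(e)$ is geometric, and is $O(n\log n/(\delta k^*(e)))$. By Claim~\ref{claim:harmonic}, there are $O(n(n+q)\log^2n/\delta)$ key increases altogether. They take time $O(n(n+q)\log^3n/\delta)$, which dominates all other terms. \qed

\subsection{Computing the Hubs -- Proof of Theorem~\ref{thm:hubs}}

The usual greedy choice of disjoint neighborhoods would read $k$ edges at every vertex. We avoid this by thinning out the candidates in rounds, in the manner of ruling-set constructions~\cite{AGLP}.

Let $A$ be the list of vertices of degree at least $k$, in non-decreasing order of $r_k(v)$. We perform one round for each $j=2,4,\ldots,k$. In round $j$ we scan $A$ in order, and read $N_j(v)$ for each $v\in A$. If $N_j(v)$ is disjoint from $N_j(z)$ for every vertex $z$ kept so far in this round, then we keep $v$, and mark the vertices of $N_j(v)$ with $v$. Otherwise, the marks give us a kept vertex $z$ and a vertex $w\in N_j(v)\cap N_j(z)$. We then remove $v$ from $A$, add the edges $(v,w)$ and $(w,z)$ to $B_k$, and call $z$ the \emph{successor} of $v$. Marks are erased between rounds. We let $Z_k$ be the final list $A$.

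After round $j$, the sets $N_j(v)$ for $v\in A$ are disjoint, so $|A|\leq n/j$. In particular, $|Z_k|\leq n/k$. Round $j$ starts with at most $2n/j$ vertices and spends time $O(j)$ on each, so it takes time $O(n)$. Including the sorting, the total time is $O(n\log n)$. Every vertex is removed at most once, so $B_k$ has at most $2n$ edges.

The successor $z$ of $v$ precedes $v$ in the list, so $r_k(z)\leq r_k(v)$. Since $j\leq k$, both edges that were added for $v$ have length at most $r_k(v)$. A successor can only be removed in a later round. Following successors from $v$, we therefore reach $Z_k$ in at most $\lambda$ steps, each of length at most $2r_k(v)$. \qed

\section{Edge Deletions -- Proof of Theorem~\ref{thm:reduction}}\label{sec:reduction}

Let $\Pi$ be a partition of a set $K$. A \emph{split} is specified by a non-empty subset $A$ of a class $C\in\Pi$, with $|A|\leq|C|/2$. It replaces $C$ with $A$ and $C\setminus A$. The main tool of this section is the following theorem, which we prove in Section~\ref{sec:splitter}.

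\begin{theorem}\label{thm:splitter}
Given a set $K$ of $k\geq2$ \emph{terminals}, a deterministic algorithm constructs a graph with $O(k\log^3k)$ vertices and edges, called a \emph{splitter}, that contains $K$ as an independent set. Starting from $\Pi=\{K\}$, it receives an online sequence of splits, and responds to each of them by deleting edges of the splitter. At all times:
\begin{itemize}
\item terminals from different classes lie in different connected components; and
\item terminals from the same class are joined by a path with $O(\log^3k)$ edges.
\end{itemize}
The total running time is $O(k\log^4k)$.
\end{theorem}

\paragraph{Parameters.}
Let $\gamma=O(\log^3n)$, with $\gamma\geq1$, bound the number of edges on these paths for all $k\leq n$. Let $\rho$ be the smallest power of $2$ with $\rho\geq10n(\gamma+2)/\eps$, so that $\rho\leq\poly(n)$. Let $I=4\log\rho$ and $\eps'=\eps/(20I)$.

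\subsection{Scales and Their Partitions}

Let $a_1$ be the smallest edge length in the initial graph, and let $a_{j+1}$ be the smallest edge length that is at least $\rho a_j$, as long as one exists. Every length lies in $[a_j,\rho a_j)$ for exactly one $j$. The \emph{unit} of scale $j$ is $u_j=a_j/\rho$. An edge $e$ is \emph{tiny} for scale $j$ if $\ell(e)<u_j$, and \emph{relevant} for scale $j$ if $u_j\leq\ell(e)<\rho^3u_j$. Since $u_{j+1}\geq\rho u_j$, an edge is relevant for at most three scales.

Let $K_j$ consist of $s$ and the endpoints of the edges of the initial graph that are relevant for scale $j$. Then $\sum_j|K_j|=O(m)$. The \emph{tiny components} of scale $j$ are the connected components of the spanning subgraph of $G$ formed by the current tiny edges. They induce a partition $\Pi_j$ of $K_j$. One edge deletion causes at most one split in each partition, but it may affect many scales, and we cannot afford to check all of them.

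\begin{lemma}\label{lem:track}
We can deterministically maintain all partitions $\Pi_j$, reporting every change as a split, together with a minimum spanning forest $F$ of $G$ with respect to $\ell$, in total time $O(m\log^5n)$.
\end{lemma}
\begin{proof}
The initial partitions are computed during one run of Kruskal's algorithm. For every class of every $\Pi_j$, we create a path of \emph{ghost edges} of weight $u_j$ through its vertices, and store the path in a balanced search tree with subtree sizes. We maintain a minimum spanning forest $F$ of $G$ together with all ghost edges, where a ghost edge counts as lighter than a real edge of equal weight. The ghost edges that belong to $F$ are kept in a heap. We use two facts.
\begin{enumerate}
\item[(i)] A scale-$j$ ghost edge whose endpoints lie in the same tiny component of scale $j$ is not in $F$, because its endpoints are joined by lighter edges.
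\item[(ii)] If $F$ has no ghost edge of scale at most $j$, then the endpoints of every scale-$j$ ghost edge lie in the same tiny component. Indeed, they are joined in $F$ by lighter edges, which must be real, and hence tiny.
\end{enumerate}
So the stored partitions are all correct exactly when $F$ contains no ghost edge. In this case $F$ is a minimum spanning forest of $G$.

After a deletion from $G$, we repeat the following while $F$ contains a ghost edge. Let $j$ be the smallest scale with a ghost edge in $F$. We delete scale-$j$ ghost edges that lie in $F$, one at a time, updating $F$, until it contains none. A replacement edge is never lighter than the edge it replaces, so no ghost edge of a smaller scale enters $F$. By (i) and (ii), the deleted edges are exactly the scale-$j$ ghost edges that join different tiny components.

These edges lie on the path of the one class of $\Pi_j$ that has split. They cut it into segments that belong to its two parts alternately. If $A$ is the smaller part, then there are at most $2|A|$ such edges. Using the search tree, we order the segments, compute the sizes of both parts, and list $A$. We then join the segments of each part into a path, using new ghost edges, which do not enter $F$ by (i).

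All this takes amortized time $O(|A|\log^4n)$. A vertex of $K_j$ lies in the smaller part of at most $\log n$ splits of $\Pi_j$, and the lemma follows.
\end{proof}

We also store the name of the class of every terminal, and rename the smaller part after each split.

\subsection{The Graph $X$}

For each scale $j$ we build a splitter on $K_j$. To reach the initial partition $\Pi_j$, we split off its classes one by one, leaving a largest class for the end. Afterwards, we pass to the splitter the splits reported by Lemma~\ref{lem:track}.

For an edge $e$ that is relevant for scale $j$, let $w_j(e)=\lceil\ell(e)/u_j\rceil\leq\rho^3$. For each $\sigma\in\{1,2,4,\ldots,2^I\}$, the graph $X_{j,\sigma}$ is a separate copy of the union of the current splitter of scale $j$ and the current relevant edges. In this copy, splitter edges have length $\sigma$, and a relevant edge $e$ has length $w_j(e)+\sigma$. The copy with $\sigma=1$ suffices for distances. The other copies are used to prevent a reported path from spending many edges inside a splitter.

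To obtain $X$, we multiply all lengths in $X_{j,\sigma}$ by $2^I/\sigma$, and identify the copies of $s$ in all these graphs into one vertex $s^*$. All lengths in $X$ are integers between $2^I$ and $\poly(n)$. The graph has $O(m\log^4n)$ vertices and edges, and it only undergoes edge deletions. By Theorem~\ref{thm:splitter} and Lemma~\ref{lem:track}, it is maintained in total time $O(m\log^5n)$.

Whenever we discuss a particular copy $X_{j,\sigma}$, we divide all lengths in $X$ by $2^I/\sigma$. This copy then has its original lengths, and every edge of $X$, in any copy, has length at least $\sigma$.

\subsection{Responding to Queries}

Let $t\neq s$ be the query vertex. We use $F$ to check that $t$ is connected to $s$, and to find the largest length $b$ on the $t$-$s$ path in $F$. By the minimax property, $b\leq\dist_G(s,t)\leq nb$. By binary search, we find the scale $j$ with $a_j\leq b<\rho a_j$. From now on, ``tiny'' and ``relevant'' refer to this scale. Let $D=\dist_G(s,t)/u_j$. Then
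\begin{equation}\label{eq:D}
\rho\leq D<n\rho^2\leq\rho^3,\qquad\text{and so}\qquad n(\gamma+2)\leq\eps D/10.
\end{equation}

Take the first edge on the $t$-$s$ path in $F$ that is not tiny, and let $t'$ be its endpoint that is closer to $t$. This edge is relevant, so $t'$ is a terminal in the tiny component of $t$. By the minimax property, $s$ lies in a different tiny component. Let $\Phi(\sigma)$ be the distance from $s^*$ to the copy of $t'$ in $X_{j,\sigma}$. The copies share only $s^*$, so this distance is the same in $X$. A \dq{} in $X$ gives a value $\phi(\sigma)$ with $\Phi(\sigma)\leq\phi(\sigma)\leq(1+\eps')\Phi(\sigma)$.

\begin{claim}\label{claim:up}
$\Phi(1)\leq(1+\eps/10)D$.
\end{claim}
\begin{proof}
By~\eqref{eq:D}, every edge of a shortest $s$-$t$ path in $G$ is tiny or relevant. Its relevant edges divide it into at most $n$ subpaths of tiny edges. Once $t$ is replaced with $t'$, the two ends of each subpath are terminals of the same class, and can be joined by at most $\gamma$ splitter edges. A relevant edge $e$ has length at most $\ell(e)/u_j+2$ in $X_{j,1}$. Hence $\Phi(1)\leq D+n(\gamma+2)$, and we apply~\eqref{eq:D}.
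\end{proof}

\begin{claim}\label{claim:down}
Let $\pi$ be a walk in $X$ from $s^*$ to the copy of $t'$ in $X_{j,\sigma}$. Then we can compute, in time $O(|\pi|+|P|\log n)$, a simple $s$-$t$ path $P$ in $G$ and a number $W$, such that:
\begin{enumerate}
\item[(a)] the length of $\pi$ is at least $W+\sigma|\pi|$;
\item[(b)] $\ell(P)/u_j\leq W+n$; and
\item[(c)] $\Phi(\sigma')\leq W+3\gamma|P|\sigma'$ for every $\sigma'$.
\end{enumerate}
\end{claim}
\begin{proof}
After its last visit to $s^*$, the walk stays in $X_{j,\sigma}$. Splitter edges cannot lead from one class to another. So the relevant edges on this part of $\pi$ form a walk on the classes of $\Pi_j$, from the class of $s$ to the class of $t'$. We erase its loops, obtaining edges $e_1,\ldots,e_h$, with $h\geq1$, that visit every class at most once. Let $W=\sum_iw_j(e_i)$. Every edge of $X$ has length at least $\sigma$, and (a) follows.

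We connect $s,e_1,\ldots,e_h,t$ in this order by paths of $F$. By the minimax property, these paths consist of tiny edges, and they lie in distinct tiny components. The result is a simple path $P$ with fewer than $n$ tiny edges, which gives (b). If we use splitter paths for the connections, and end at $t'$, we get a walk in $X_{j,\sigma'}$ with at most $h+(h+1)\gamma\leq3\gamma|P|$ edges. This gives (c).
\end{proof}

\paragraph{Distance queries.}
We return $u_j(\phi(1)+n)$, rounded up. Claim~\ref{claim:down}, applied to a shortest walk, gives $D\leq\Phi(1)+n$. Claim~\ref{claim:up} and~\eqref{eq:D} give $\phi(1)+n\leq(1+\eps/2)D$. So the answer is valid.

\paragraph{Path queries.}
We obtain all values $\phi(\sigma)$, and let $\sigma$ be the smallest one among $1,2,\ldots,2^{I-1}$ with
\begin{equation}\label{eq:jump}
\phi(2\sigma)>(1+\eps')^2\phi(\sigma),
\end{equation}
or $\sigma=2^I$ if there is none. In both cases, the choice of $\sigma$ and Claim~\ref{claim:up} imply that
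\[\phi(\sigma)\leq(1+\eps')^{2I+1}(1+\eps/10)D\leq e^{\eps/4}D\leq(1+\eps/2)D.\]
Since $t'\neq s$, we have $\phi(2^I)\geq2^I=\rho^4>2D$. Hence $\sigma<2^I$, and~\eqref{eq:jump} holds.

We ask a \pq{} in $X$ for the copy of $t'$ in $X_{j,\sigma}$. We apply Claim~\ref{claim:down} to the answer $\pi$, and return the path $P$. By parts (a) and (b),
\[\ell(P)/u_j\leq(1+\eps')\Phi(\sigma)+n\leq(1+\eps')(1+\eps/2)D+\eps D/10\leq(1+\eps)D.\]
To bound $|\pi|$, we use part (a), inequality~\eqref{eq:jump} and part (c):
\[W+\sigma|\pi|\leq(1+\eps')\phi(\sigma)<\frac{\phi(2\sigma)}{1+\eps'}\leq\Phi(2\sigma)\leq W+6\gamma|P|\sigma.\]
Therefore $|\pi|\leq6\gamma|P|=O(|P|\log^3n)$. This proves Theorem~\ref{thm:reduction}.

\subsection{Proof of Corollary~\ref{cor:sparse}}

We use the following two results. Both are deterministic, apply to a graph with $M$ edges and lengths in $[1,W]$ that undergoes edge deletions, and explicitly maintain $(1+\eps')$-approximate distances from a fixed source.
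\begin{itemize}
\item The algorithm of~\cite{BPS} applies to undirected $N$-vertex graphs and any $\eps'>1/\poly\log N$. Its total update time is $M^{1+o(1)}\poly\log W$, and it reports a $(1+\eps')$-approximate path $\pi$ in time $|\pi|\cdot N^{o(1)}$.
\item The algorithm of~\cite[Theorem 1.1]{CLMW} applies to directed graphs with integral lengths and any $0<\eps'\leq1$. Its total update time is $M^{1+o(1)}\log W/\eps'$.
\end{itemize}
We restrict $G$ to the component of $s$ and apply Theorem~\ref{thm:reduction}. The graph $X$ has $n\leq N\leq\poly(n)$, $M=\tilde O(m)$ and $W\leq\poly(n)$. Running the first algorithm on $X$ gives the first part of the corollary. Running the second algorithm on $X$, with every edge directed both ways, gives the second part for $\eps\geq1/n^2$. For smaller $\eps$, running Dijkstra's algorithm after every deletion takes total time $\tilde O(m^2)\leq\tilde O(m/\eps)$. \qed

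\section{Constructing the Splitter -- Proof of Theorem~\ref{thm:splitter}}\label{sec:splitter}

\paragraph{The Graph.}
Let $J=\lfloor\log k\rfloor$. We refer to $0,\ldots,k-1$ as \emph{positions} and to $0,\ldots,J$ as \emph{levels}. For every level $j$ and position $i$ there is a vertex $p(j,i)$, called a \emph{port}. The terminals are the ports of level $J$. For $j\geq1$, a \emph{vertical edge} joins $p(j,i)$ to $p(j-1,i)$.

For every level $j\geq1$ and every position $a$ that is a multiple of $2^j$, there is a \emph{box} of level $j$ with \emph{anchor} $a$. It consists of a copy of the graph $N_w$ from Section~\ref{sec:prelims}, with $w=2^{j+2}$, and of a \emph{center} vertex that is adjacent to all its inputs. We number the inputs of the box, and also its outputs, consecutively from $a-2^{j+1}$ to $a+2^{j+1}-1$. For every position $i$ in this range, we join input $i$ to $p(j,i)$ and output $i$ to $p(j-1,i)$.

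Level $j$ has $O(k/2^j)$ boxes, each of size $O(2^j\log^2k)$. So the graph has size $O(k\log^3k)$. Every vertex other than a center has constant degree.

\paragraph{Ownership.}
Every vertex is either \emph{owned} by one class of $\Pi$, or is permanently \emph{discarded}. The current splitter contains exactly those edges whose endpoints have the same owner. When a class splits, each of its vertices is given to one of its two parts or is discarded, and no other vertex is affected. Hence the splitter only loses edges. Every class will own its terminals, so different classes are never connected.

Each class $C$ has a level $j(C)=\lfloor\log|C|\rfloor$ and an interval $I(C)$ of $|C|$ positions. The intervals of different classes are disjoint. We maintain the invariant that $C$ owns exactly the following:
\begin{enumerate}
\item[(S1)] For each terminal of $C$, a path from it to a port of level $j(C)$, called its \emph{lead}. The leads are vertex-disjoint, and contain no vertex listed in (S2) or (S3).
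\item[(S2)] All ports of levels below $j(C)$ whose positions lie in $I(C)$, and all boxes of levels below $j(C)$ whose anchors lie in $I(C)$. Nothing has been routed through these boxes.
\item[(S3)] If $j(C)\geq1$, one box of level $j(C)$, called the \emph{active box} of $C$, without the paths that were already routed through it by Observation~\ref{obs:count}. Every lead of $C$ ends at a port that is adjacent to an unused input of this box. The box has an output for every position in $I(C)$, and its used outputs are exactly those numbered below $\min I(C)$.
\end{enumerate}

To \emph{activate} a box for an interval $I'$ with $2^j\leq|I'|<2^{j+1}$ and $j\geq1$, we choose a box of level $j$ whose anchor lies in $I'$. Such a box exists, and its range contains $I'$. We present to Observation~\ref{obs:count} all its inputs that are numbered below $\min I'$, and discard the resulting paths. These paths use exactly the outputs numbered below $\min I'$, and no input in $I'$.

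At the beginning, the class $K$ has level $J$, its interval contains all positions, and its leads are single vertices. We activate a box for this interval, and discard the other box of level $J$, if there is one.

\paragraph{Processing a Split.}
Suppose that a set $A$ is split off a class $C$ of level $j$. Since $|A|\leq|C|/2$, the level $j'=\lfloor\log|A|\rfloor$ is smaller than $j$. We \emph{lower} the set $A$ as follows.
\begin{enumerate}
\item Let $I(A)$ consist of the first $|A|$ positions of $I(C)$.
\item For each terminal of $A$, present the input at the end of its lead to the active box of $C$. By (S3) and Observation~\ref{obs:count}, we obtain disjoint paths, through vertices owned by $C$, that end exactly at the outputs numbered by $I(A)$. Extend the leads along these paths to the ports $p(j-1,i)$, for $i\in I(A)$, and then along vertical edges to level $j'$. By (S2), these ports are owned by $C$.
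\item If $j'\geq1$, activate a box of level $j'$ for $I(A)$. By (S2), it is owned by $C$ and is unused. Discard all other boxes of levels $j',\ldots,j-1$ whose anchors lie in $I(A)$.
\item Give to $A$ its leads, its active box, and all ports and boxes of levels below $j'$ whose positions or anchors lie in $I(A)$.
\end{enumerate}
Now (S1)--(S3) hold for $A$. Let $B=C\setminus A$ and $I(B)=I(C)\setminus I(A)$. If $|B|\geq2^j$, then $B$ keeps everything else that $C$ owned. The invariants hold for $B$, because the used outputs of the active box are now exactly those below $\min I(B)$. If $|B|<2^j$, then the level of $B$ is also smaller than $j$. In this case we lower $B$ into $I(B)$ by the same steps, and discard the rest of the old active box.

\paragraph{Analysis.}
A lead gains $O(\log^2k)$ edges for every level that it descends, so it has $O(\log^3k)$ edges. Two distinct terminals of one class are joined by their leads, two unused inputs of the active box, and its center. All these vertices are owned by the class, so this path is present in the splitter.

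We store the name of the owner with every vertex, and a part that is not lowered keeps the name of $C$. When a vertex changes its owner or is discarded, we scan its edges. Every vertex is discarded at most once, so discarding takes total time $O(k\log^3k)$. When a set $A$ is lowered, it receives leads of total size $O(|A|\log^3k)$. At each level $i\leq j'$, it also receives at most $|A|$ ports and at most $2|A|/2^i$ boxes, each of size $O(2^i\log^2k)$. Routing and activation take time $O(|A|\log^2k)$. So, apart from discarding, lowering $A$ takes time $O(|A|\log^3k)$. The level of a terminal decreases whenever it is lowered, which can happen at most $J$ times. The total time is therefore $O(k\log^4k)$. \qed

\section{Lower Bounds}\label{sec:lower}

We conclude with three simple observations on the tightness of Theorem~\ref{thm:main}. The first is unconditional.

\begin{observation}
For every even $n\geq8$, there is an $n$-vertex graph with $O(n)$ edges, and a fixed sequence of vertex deletions, under which any $2$-approximate shortest-path tree undergoes $\Omega(n^2)$ changes of parent pointers, and any $2$-approximate distance estimates undergo $\Omega(n^2)$ changes.
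\end{observation}
\begin{proof}
Let $p=n/2$. Take a path $v_1,\ldots,v_p$ with unit lengths, a source $s$, and vertices $r_1,\ldots,r_{p-1}$. Join $r_i$ to $s$ by an edge of length $4^in$. Join it by a unit edge to $v_1$ if $i$ is odd, and to $v_p$ if $i$ is even. Delete $r_1,\ldots,r_{p-2}$ in this order.

When $r_i$ is the first surviving vertex among them, every vertex $v_a$ is at distance between $4^in$ and $4^in+n$ from $s$. A path that does not start with the edge $(s,r_i)$ has length at least $4^{i+1}n>2(4^in+n)$. Since $G\setminus\{s\}$ is a tree, the path $v_1,\ldots,v_p$ must be oriented away from the end that is adjacent to $r_i$. So every deletion changes the parents of $v_2,\ldots,v_{p-1}$ and the estimates of $v_1,\ldots,v_p$.
\end{proof}

Adding sufficiently long edges gives the same bound for any larger number of edges. The other two observations are variants of the reduction of Roditty and Zwick~\cite{RZ} from Boolean matrix multiplication.

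\begin{observation}
Suppose that $(1+\eps)$-approximate distance estimates can be maintained explicitly, in undirected graphs with $O(n)$ vertices under vertex deletions, in total time $\mathcal T(n,\eps)$, where $1/n\leq\eps\leq1/4$. Then two $n\times n$ Boolean matrices can be multiplied in time $O(\eps n\cdot\mathcal T(n,\eps)+n^2)$.
\end{observation}
\begin{proof}
Let $q=\lfloor1/\eps\rfloor-3$. It suffices to multiply a $q\times n$ matrix $A$ by an $n\times n$ matrix $B$ with one run of the algorithm. Take vertices $s$, $r_1,\ldots,r_q$, $x_1,\ldots,x_n$ and $z_1,\ldots,z_n$. Add an edge $(s,r_i)$ of length $i$, a unit edge $(r_i,x_a)$ whenever $A_{ia}=1$, and a unit edge $(x_a,z_b)$ whenever $B_{ab}=1$. After $r_1,\ldots,r_{i-1}$ are deleted, $\dist(s,z_b)=i+2$ if $(AB)_{ib}=1$, and $\dist(s,z_b)\geq i+3$ otherwise. Since $(1+\eps)(i+2)<i+3$, the estimates reveal row $i$ of $AB$.
\end{proof}

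In particular, a combinatorial algorithm with total time $\tilde O(n^2/\eps^{1-c})$, for a constant $c>0$, would give a truly subcubic combinatorial algorithm for Boolean matrix multiplication.

\begin{observation}
Suppose that $2$-approximate distance estimates can be maintained explicitly, in \emph{directed} graphs with $O(n)$ vertices and arbitrary lengths under vertex deletions, in total time $\mathcal T(n)$. Then two $n\times n$ Boolean matrices can be multiplied in time $O(\mathcal T(n)+n^2)$.
\end{observation}
\begin{proof}
Use the previous construction with $q=n$. Direct the edges from $s$ to the $r_i$, from the $r_i$ to the $x_a$, and from the $x_a$ to the $z_b$, and give $(s,r_i)$ length $4^i$. After $r_1,\ldots,r_{i-1}$ are deleted, the estimate of $z_b$ is at most $2(4^i+2)<4^{i+1}$ if $(AB)_{ib}=1$, and at least $4^{i+1}$ otherwise.
\end{proof}

\begin{thebibliography}{CLMW26}

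\bibitem[AGLP89]{AGLP} B.~Awerbuch, A.~V. Goldberg, M.~Luby, and S.~A. Plotkin. Network decomposition and locality in distributed computation. In \emph{FOCS}, 1989.

\bibitem[AHS94]{AHS} J.~Aspnes, M.~Herlihy, and N.~Shavit. Counting networks. \emph{J. ACM}, 41(5), 1994.

\bibitem[BBP+22]{BBP} A.~Bernstein, J.~van den Brand, M.~Probst Gutenberg, D.~Nanongkai, T.~Saranurak, A.~Sidford, and H.~Sun. Fully-dynamic graph sparsifiers against an adaptive adversary. In \emph{ICALP}, 2022.

\bibitem[BC16]{BC} A.~Bernstein and S.~Chechik. Deterministic decremental single source shortest paths: beyond the $O(mn)$ bound. In \emph{STOC}, 2016.

\bibitem[Ber17]{Ber} A.~Bernstein. Deterministic partially dynamic single source shortest paths in weighted graphs. In \emph{ICALP}, 2017. arXiv:1705.10097.

\bibitem[BKW19]{BKW} K.~Bringmann, M.~K\"unnemann, and K.~W\k{e}grzycki. Approximating APSP without scaling: equivalence of approximate min-plus and exact min-max. In \emph{STOC}, 2019.

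\bibitem[BPS21]{BPS} A.~Bernstein, M.~Probst Gutenberg, and T.~Saranurak. Deterministic decremental SSSP and approximate min-cost flow in almost-linear time. In \emph{FOCS}, 2021. arXiv:2101.07149.

\bibitem[CK19]{CK} J.~Chuzhoy and S.~Khanna. A new algorithm for decremental single-source shortest paths with applications to vertex-capacitated flow and cut problems. In \emph{STOC}, 2019. arXiv:1905.11512.

\bibitem[CLMW26]{CLMW} B.~Cui, H.~Li, X.~Miao, and H.~Wang. Partially dynamic single-source shortest paths in almost-linear time. arXiv:2610.07468, 2026.

\bibitem[CS21]{CS} J.~Chuzhoy and T.~Saranurak. Deterministic algorithms for decremental shortest paths via layered core decomposition. In \emph{SODA}, 2021. arXiv:2009.08479.

\bibitem[ES81]{ES} S.~Even and Y.~Shiloach. An on-line edge-deletion problem. \emph{J. ACM}, 28(1), 1981.

\bibitem[HKN14]{HKN} M.~Henzinger, S.~Krinninger, and D.~Nanongkai. Decremental single-source shortest paths on undirected graphs in near-linear total update time. In \emph{FOCS}, 2014. arXiv:1512.08148.

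\bibitem[HLT01]{HLT} J.~Holm, K.~de Lichtenberg, and M.~Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J. ACM}, 48(4), 2001.

\bibitem[KS92]{KS} P.~N. Klein and S.~Sairam. A parallel randomized approximation scheme for shortest paths. In \emph{STOC}, 1992.

\bibitem[RZ11]{RZ} L.~Roditty and U.~Zwick. On dynamic shortest paths problems. \emph{Algorithmica}, 61(2), 2011.

\bibitem[ST83]{ST} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.}, 26(3), 1983.

\end{thebibliography}
\end{document}
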